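\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}

\begin{document}
\title[Accessibility beyond thin modules]{Accessibility beyond thin modules: tame algebras and finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov and Koffi showed that thin modules come from incidence algebras, and deduced that they satisfy the accessibility conjecture of Bongartz and Ringel. We remove the restriction on multiplicities in two settings. Every indecomposable module over a tame algebra is accessible, over an algebraically closed field of any characteristic. The same holds for every algebra over a pseudo-finite field. Both results rest on a theorem about finite rings: an indecomposable module with no subquotient $S^{w+1}$, $S$ simple, is accessible once the residue field is larger than an explicit bound depending only on $w$.
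\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A basic question about an indecomposable module is whether it can be built from a simple module, one composition factor at a time, without ever decomposing. Call a \emph{reduction} of $M$ a maximal submodule of $M$, or a quotient of $M$ by a simple submodule. Simple modules are \emph{accessible}, and a module of finite length at least $2$ is accessible if it is indecomposable and has an accessible reduction \cite{Ri2}.

For finite dimensional algebras over an algebraically closed field, Bongartz \cite{Bo3} proved that there are no gaps in the lengths of the indecomposables. Ringel \cite{Ri2} showed that each of these lengths is attained by an accessible module, and asked whether all indecomposables are accessible. Bongartz had proved this for representation-finite algebras \cite{Bo1} and for tame concealed algebras \cite{Bo2}; see also \cite[Section 5.1]{Bo4}. Some hypothesis on the field is needed: over $\FF_2$, the indecomposable of length $5$ of the three subspace quiver is not accessible \cite{Ri2}.

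Iovanov and Koffi \cite{IK} state the question as a conjecture, and restrict the module instead of the algebra. They prove that a thin module over a pointed algebra, and likewise a distributive module over an acyclic one, is the defining representation of an incidence algebra. Accessibility of these indecomposables then follows by deleting a suitable extremal point of a connected poset. When multiplicities are allowed, the reductions move in projective spaces, and we count them instead of selecting one.

Section \ref{s.fin} contains the count, and Section \ref{s.app} its direct applications. In Section \ref{s.closed} we pass to algebraically closed fields. Section \ref{s.tame} treats tame algebras, and ends with the questions that we leave open.

\subsection{The results}

Our first main result proves the conjecture for all tame algebras, among which we include the representation-finite ones.

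\begin{theorem}\label{t.tame}
Let $A$ be a finite dimensional tame algebra over an algebraically closed field of arbitrary characteristic. Then every finite dimensional indecomposable $A$-module is accessible.
\end{theorem}

This covers, for instance, tubular algebras, special biserial algebras, and the blocks of finite groups in characteristic $2$ with dihedral, semidihedral or generalized quaternion defect groups.

The second result has no hypothesis on the algebra. The \emph{width} of $M$ is the largest $k$ such that $S^k$ is a subquotient of $M$ for some simple $S$. Distributive modules are exactly those of width at most $1$ \cite{Ca}, so the modules treated in \cite{IK} have width $1$. Ringel's example has width $2$. Put $L(w)={\rm lcm}(1,\dots,w)$.

\begin{theorem}\label{t.finite}
Let $\OO$ be a commutative local ring with residue field $\FF_q$, let $A$ be any $\OO$-algebra, and let $M$ be an indecomposable $A$-module of finite cardinality and of width at most $w$. Suppose that $q-1$ divides none of
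$$L(w),\ 2L(w),\ \dots,\ wL(w).$$
Then $M$ is accessible. In particular, this is so if $q>wL(w)+1$, or if $q-1$ has a prime factor greater than $w$.
\end{theorem}

The bound is independent of the length of $M$, and $A$ need not be pointed, acyclic or tame. For width $2$, only $q=2,3,5$ are excluded.

Theorem \ref{t.finite} does not pass directly to $\overline{\FF}_q$, because an indecomposable reduction may split into Galois conjugate summands. For a tame algebra these summands lie in a single one-parameter family. We show that their parameters can be made to coincide, producing one indecomposable that is still a reduction of $M$ (Proposition \ref{p.merge}).

\subsection{Applications}

The conjecture holds in full, for all algebras, over every pseudo-finite field (Corollary \ref{c.pseudo}). These are infinite fields, and they exist in every characteristic. It also holds for finite abelian $p$-groups with operators, when $p$ is large compared to the rank (Corollary \ref{c.groups}).

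\subsection{Notations and conventions}

Modules are left modules of finite length, and $|X|$ is the length of $X$. Over a field they are finite dimensional, and we write $[X,Y]=\dim\Hom_A(X,Y)$. A module is \emph{local} if it has exactly one maximal submodule. An \emph{additive function} is an integer valued function $a$ on isomorphism classes of modules with $a(X\oplus Y)=a(X)+a(Y)$.

\section{Modules over finite rings}\label{s.fin}

Width does not increase on passing to a reduction. By induction on the length, Theorem \ref{t.finite} therefore follows from the next statement.

\begin{theorem}\label{t.step}
Let $\OO$, $A$ be as in Theorem \ref{t.finite}, and let $M$ be a finite, non-simple, indecomposable $A$-module of width at most $w$. If every reduction of $M$ is decomposable, then $q-1$ divides $kL(w)$ for some $1\leq k\leq w$.
\end{theorem}

Replacing $\OO$ and $A$ by their images in $\End_\ZZ(M)$, we assume that both are finite. Let $J$ be the radical of $A$ and $L=L(w)$. All congruences in this section are modulo $q-1$.

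\subsection*{Alternating sums}

The group $\OO^\times$ has a subgroup $\Gamma$ mapping isomorphically onto $\FF_q^\times$. Given $X=X_1\oplus X_2$, let $\gamma\in\Gamma$ act on $X$ by the automorphism $(x_1,x_2)\mapsto(x_1,\gamma x_2)$. A submodule is \emph{split} if it has the form $Y_1\oplus Y_2$ with $Y_i\subseteq X_i$. The following device is standard in the theory of Hall algebras \cite{Rd,Ri1}.

\begin{lemma}\label{l.torus}
The sum of a $\Gamma$-invariant integer valued function over a $\Gamma$-stable set of submodules of $X$ is congruent to its sum over the split members of that set.
\end{lemma}
\begin{proof}
If $\gamma\neq1$, then $\gamma-1$ is a unit. So a submodule stable under $\gamma$ is stable under the projection onto $X_2$, and is split. Hence the non-split submodules form orbits of size $q-1$.
\end{proof}

For an additive function $a$, define
$$Da(X)=\sum_{JX\subseteq Y\subseteq X}(-1)^{|X/Y|}a(Y),\qquad
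D'a(X)=\sum_{Z\subseteq \soc X}(-1)^{|Z|}a(X/Z).$$
The sums run over submodules. The signs are the values modulo $q-1$ of the M\"obius function of the submodule lattice.

\begin{lemma}\label{l.vanish}
Let $B$ be a submodule of $X\neq 0$, and let $Y$ run over the submodules of $X$ containing $JX$.
\begin{enumerate}
\item If $B\neq X$, then $\sum_Y(-1)^{|X/Y|}f(Y\cap B)\equiv0$ for every integer valued function $f$ on the submodules of $B$.
\item If $X$ is decomposable, then $Da(X)\equiv D'a(X)\equiv0$ for every additive function $a$.
\item If $X$ is not local, then $\sum_Y(-1)^{|X/Y|}|Y\cap B|\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use bars for images in $X/JX$.

(1) By Nakayama's lemma $\overline B\neq\overline X$, so $\overline X=C\oplus S$ with $\overline B\subseteq C$ and $S$ simple. The module $Y\cap B$ is the preimage in $B$ of $\overline Y\cap\overline B$. Since $\Gamma$ fixes $C$ pointwise, Lemma \ref{l.torus} applies to $\overline X$. The split submodules come in pairs $C'$, $C'\oplus S$, and the two terms of each pair cancel.

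(2) Put $e(X)=\sum_Y(-1)^{|X/Y|}$. By (1) with $B=0$, we have $e\equiv0$ on non-zero modules. If $X=X_1\oplus X_2$ with both summands non-zero, Lemma \ref{l.torus} gives
$$Da(X)\equiv Da(X_1)\,e(X_2)+e(X_1)\,Da(X_2)\equiv0.$$
The same computation works for $D'$, with $\pm e(\soc X_i)$ in place of $e(X_i)$.

(3) If $B\neq X$, use (1). If $B=X$, write $|Y|=|JX|+|\overline Y|$, and use $e(X)\equiv0$ together with (2) for the decomposable module $\overline X$.
\end{proof}

\subsection*{Proof of the theorem}

Choose maximal two-sided ideals $I_1,\dots,I_N$ of $A$, with repetitions allowed, such that $I_1\cdots I_N=0$. Let $S_j$ be the simple module annihilated by $I_j$, and put
$$\sigma_jX=\{x\in X\mid I_1\cdots I_jx=0\},\qquad \sigma_0X=0.$$
Each $\sigma_j$ commutes with direct sums, and $\sigma_jY=Y\cap\sigma_jX$ for $Y\subseteq X$. We have $\sigma_NX=X$, and $\sigma_jX/\sigma_{j-1}X$ is a direct sum of copies of $S_j$. In particular, $|\sigma_jM/\sigma_{j-1}M|\leq w$.

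In the next two lemmas, $M$ is a non-simple indecomposable of width at most $w$. Then $\soc M\subseteq JM$, since a simple submodule outside $JM$ would be a direct summand.

\begin{lemma}\label{l.function}
If $M$ is not local, there is an additive function $a$ such that $Da(M)\equiv0$ and $1\leq D'a(M)\leq w$.
\end{lemma}
\begin{proof}
Let $tX$ be the sum of the images of all non-injective homomorphisms $M\to X$. This defines a subfunctor of the identity, so $t$ commutes with direct sums. The non-injective endomorphisms of $M$ form a nilpotent ideal of $\End_A(M)$, whence $tM\neq M$. Take the least $j$ with $\sigma_jM\not\subseteq tM$, and set
$$a(X)=|\sigma_jX|-|\sigma_j(tX)|.$$
Since $\sigma_{j-1}M\subseteq\sigma_j(tM)\subsetneq\sigma_jM$, we have $1\leq a(M)\leq w$. Every proper quotient $X$ of $M$ has $tX=X$, and so $a(X)=0$. Thus $D'a(M)=a(M)$.

If $Y\subseteq M$, every non-injective map $M\to Y$ has its image in $tM$, so $tY=t(Y\cap tM)$. Consequently
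$$a(Y)=|Y\cap\sigma_jM|-|\sigma_j\,t(Y\cap tM)|.$$
Parts (3) and (1) of Lemma \ref{l.vanish} now give $Da(M)\equiv0$.
\end{proof}

\begin{lemma}\label{l.levels}
If all maximal submodules of $M$ are decomposable, then for every additive function $a$,
$$L\sum_{JM\subseteq Y\subsetneq M}(-1)^{|M/Y|}D'a(Y)\equiv0.$$
\end{lemma}
\begin{proof}
The \emph{level} of a proper submodule $Y\supseteq JM$ is the least $j$ with $\sigma_jM\not\subseteq Y$. For this $j$, put $k(Y)=|\sigma_jM|-|\sigma_jY|$. Then $1\leq k(Y)\leq w$, and the image of $\sigma_jM$ in the semisimple module $M/Y$ is isomorphic to $S_j^{k(Y)}$.

The maximal submodules $H\supseteq Y$ of the same level $j$ correspond to the maps $M/Y\to S_j$ that do not vanish on this image, up to automorphisms of $S_j$. Let $m$ be the multiplicity of $S_j$ in $M/Y$, and let $Q$ be the cardinality of $\End_A(S_j)$, a power of $q$. The number of such $H$ is
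$$\frac{Q^m-Q^{m-k(Y)}}{Q-1}\equiv k(Y).$$
The expression in the statement is therefore congruent to $\sum_H G(H)$. Here $H$ runs over the maximal submodules of $M$, and for $H$ of level $j$,
$$G(H)=\sum_{JM+\sigma_{j-1}M\subseteq Y\subseteq H}(-1)^{|M/Y|}\frac{L}{k(Y)}\,D'a(Y).$$

Fix $H$, and write $H=H_1\oplus H_2$ with both summands non-zero. From $M=H+\sigma_jM$, $J\sigma_jM\subseteq\sigma_{j-1}M$ and $\sigma_{j-1}M\subseteq H$, we get
$$JM+\sigma_{j-1}M=JH+\sigma_{j-1}H.$$
Hence the range of summation in $G(H)$ is stable under all automorphisms of $H$. Each term depends only on the isomorphism type of $Y$. By Lemma \ref{l.torus}, we may keep only the split $Y$. These are decomposable, because $Y\supseteq JM\supseteq\soc H_1\oplus\soc H_2$. So $G(H)\equiv0$ by Lemma \ref{l.vanish}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.step}]
The module $M$ is not local, since otherwise its quotient by a simple submodule would be local, hence indecomposable. Take $a$ as in Lemma \ref{l.function}. As $\soc M\subseteq JM$, we may form
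$$\Sigma=\sum_{JM\subseteq Y\subseteq M}\ \sum_{Z\subseteq\soc M}(-1)^{|M/Y|+|Z|}a(Y/Z).$$
For these $Y$ and $Z$ we have $\soc Y=\soc M$ and $J(M/Z)=JM/Z$. Summing in the two possible orders gives
$$\Sigma=\sum_Y(-1)^{|M/Y|}D'a(Y)=\sum_Z(-1)^{|Z|}Da(M/Z).$$
The first expression and Lemma \ref{l.levels} show that $L\Sigma\equiv L\,D'a(M)$.

For the second, use the duality $X^\vee=\Hom_\ZZ(X,\QQ/\ZZ)$ and the additive function $b(X)=a(X^\vee)$ on $A^{op}$-modules. The modules $(M/Z)^\vee$ are the submodules of $M^\vee$ containing its radical, and $D'b((M/Z)^\vee)=Da(M/Z)$. The module $M^\vee$ has the same width as $M$, and its maximal submodules are decomposable. Lemma \ref{l.levels} for $M^\vee$ thus gives $L\Sigma\equiv L\,Da(M)\equiv0$.

It follows that $q-1$ divides $L\,D'a(M)$, and $1\leq D'a(M)\leq w$.
\end{proof}

\section{Applications}\label{s.app}

A field is \emph{pseudo-finite} if it is infinite and satisfies every first order sentence true in all finite fields. By Ax \cite{Ax}, examples are the compositum of the fields $\FF_{p^\ell}$ over all primes $\ell$ and, in characteristic $0$, the non-principal ultraproducts of the fields $\FF_p$.

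\begin{corollary}\label{c.pseudo}
Let $A$ be any algebra over a pseudo-finite field $\KK$. Then every finite dimensional indecomposable $A$-module is accessible.
\end{corollary}
\begin{proof}
Fix $d$. The image of $A$ in a representation on $\KK^d$ is spanned by $d^2$ matrices. Consider the assertion that, for any $d^2$ matrices, if $\KK^d$ is indecomposable over the algebra they generate, then it is accessible. This is a first order sentence, since it quantifies only over matrices and a bounded number of subspaces. The width is at most $d$, so by Theorem \ref{t.finite} the sentence holds in all sufficiently large finite fields. Hence it holds in $\KK$.
\end{proof}

\begin{corollary}\label{c.groups}
Let $M$ be an indecomposable module over any ring, whose additive group is a finite $p$-group generated by $w$ elements. If $p>wL(w)+1$, then $M$ is accessible.
\end{corollary}
\begin{proof}
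Every subquotient of the additive group is generated by $w$ elements, so the width is at most $w$. Apply Theorem \ref{t.finite} with $\OO=\ZZ_{(p)}$.
\end{proof}

In width $1$ no hypothesis on the ring is needed. This follows quickly from \cite{IK}, and settles the distributive case of Question 7 there.

\begin{proposition}
An indecomposable distributive module of finite length over any ring is accessible.
\end{proposition}
\begin{proof}
Direct decompositions are pairs of complementary submodules, and subquotients are intervals of submodules. So indecomposability and accessibility depend only on the submodule lattice. By Birkhoff's theorem, a distributive lattice of finite length is the lattice of order ideals of a finite poset. This is the submodule lattice of the defining representation of the incidence algebra of that poset. That representation is thin, so \cite[Section 8]{IK} applies.
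\end{proof}

\section{Algebraically closed fields}\label{s.closed}

From now on $\KK$ is algebraically closed and $A$ is a finite dimensional $\KK$-algebra.

\begin{definition}
A \emph{family} is an $A$-$R$-bimodule $P$, with $\KK$ acting centrally, which is free of finite positive rank over $R=\KK[x,1/h]$ for some non-zero polynomial $h$. Its \emph{parameters} are the $z\in\KK$ with $h(z)\neq0$. For a monic polynomial $g$ prime to $h$, put $P_g=P/Pg$. For a parameter $z$, put $P(z,i)=P_{(x-z)^i}$.
\end{definition}

If $g=\prod_z(x-z)^{i_z}$, then $P_g\cong\bigoplus_zP(z,i_z)$ by the Chinese remainder theorem.

\begin{proposition}\label{p.closed}
Let $M$ be a non-simple indecomposable module. Suppose we are given finitely many modules $E$ and finitely many families $P$, such that every indecomposable of dimension less than $\dim M$ is isomorphic to some $E$ or some $P(z,i)$. Then $M$ has a reduction that is either indecomposable, or isomorphic to $P_g$ for one of these families $P$ and some $g$.
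\end{proposition}
\begin{proof}
First let $\KK=\overline{\FF}_p$. Choose a finite subfield $\FF_q$ over which $A$, $M$, all simple $A$-modules, and the given modules and families are defined, with $q>dL(d)+1$ for $d=\dim M$. The $\FF_q$-form of $M$ is indecomposable and not simple. By Theorem \ref{t.step}, it has an indecomposable reduction $N_0$. Then $N=N_0\otimes_{\FF_q}\KK$ is a reduction of $M$.

The local ring $\End(N_0)$ has residue field $\FF_{q^r}$ for some $r$. So $\End(N)$ modulo its radical is $\FF_{q^r}\otimes_{\FF_q}\KK\cong\KK^r$, and Frobenius permutes the factors cyclically. Therefore $N=N_1\oplus\dots\oplus N_r$, where the $N_\nu$ are pairwise non-isomorphic indecomposables and are Frobenius twists of one another.

If $N_1$ is one of the modules $E$, it is isomorphic to its twists, so $r=1$. Otherwise $N_1\cong P(z,i)$. The twist of $P(z,i)$ is $P(z^q,i)$, so $N_\nu\cong P(z_\nu,i)$ for all $\nu$. The $z_\nu$ are distinct because the $N_\nu$ are non-isomorphic. Thus $N\cong P_g$ with $g=\prod_\nu(x-z_\nu)^i$.

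For general $\KK$, fix the number and dimensions of the given modules, the dimensions of $A$ and $M$, and the number and ranks of the families. Bound the degrees of the polynomials $h$, and of the numerators and denominators in the matrices defining the families. With these numbers fixed, the proposition is a first order sentence in the language of fields; note that $i$ and $\deg g$ are at most $\dim M$. The sentence holds in every $\overline{\FF}_p$. By the Lefschetz principle, it holds in every algebraically closed field.
\end{proof}

\section{Tame algebras}\label{s.tame}

Call a family $P$ \emph{homogeneous} if the modules $P(z,i)$, $i\geq1$, are indecomposable and pairwise non-isomorphic, and there are almost split sequences
\begin{equation}\label{e.ar}
0\to P(z,i)\to P(z,i+1)\oplus P(z,i-1)\to P(z,i)\to0
\end{equation}
for all parameters $z$ and all $i\geq 1$. This property survives the removal of finitely many parameters. It also passes to the family $P^*=\Hom_R(P,R)$ over $A^{op}$: since $R/(g)$ is a Frobenius algebra, $(P^*)_g$ is the $\KK$-dual of $P_g$.

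Tameness is used only through the following result.

\begin{theorem}[Crawley-Boevey \cite{CB}]\label{t.cb}
Let $A$ be tame and $d\geq1$. There are finitely many homogeneous families $P$ such that, up to isomorphism, all but finitely many indecomposables of dimension at most $d$ have the form $P(z,i)$.
\end{theorem}

\subsection*{Homomorphisms from a homogeneous family}

Formulas of the following kind are known for tame algebras \cite{BDZZ}. We prove the version that we need.

\begin{lemma}\label{l.hom}
Let $P$ be a homogeneous family. For a module $Y$, let $m_{z,i}(Y)$ be the multiplicity of $P(z,i)$ as a direct summand of $Y$, and put $\rho(Y)=\min_z[P(z,1),Y]$.
\begin{enumerate}
\item For all parameters $z$ and all $j\geq0$,
$$[P(z,j),Y]=j\rho(Y)+\sum_{i\geq1}m_{z,i}(Y)\min(i,j).$$
\item After removing finitely many parameters, there is a constant $c$ such that $\rho(P(z,i))=ic$ for all $z$ and $i$. Then, whenever $f$ divides $g$,
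$$[P_g,P_f]=c\deg f\deg g+\deg f.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a_1,\dots,a_s$ be a basis of $A$, and put $F=\Hom_R(P,Y\otimes R)$. Consider the map of free $R$-modules
$$\delta:F\to F^s,\qquad \varphi\mapsto(a_\nu\varphi-\varphi a_\nu)_\nu.$$
A Frobenius form on $R/(g)$ identifies $F/gF$ with $\Hom_\KK(P_g,Y)$, and the kernel of $\delta$ modulo $g$ with $\Hom_A(P_g,Y)$. Put $\delta$ in Smith normal form. Let $\rho$ be its nullity over $\KK(x)$, and let $n_{z,i}$ be the number of non-zero diagonal entries vanishing to order exactly $i$ at $z$. Then
$$[P(z,j),Y]=j\rho+\sum_{i\geq1}n_{z,i}\min(i,j).$$
For all but finitely many $z$ the sum is zero, so $\rho=\rho(Y)$. Taking second differences gives
$$n_{z,i}=2[P(z,i),Y]-[P(z,i+1),Y]-[P(z,i-1),Y].$$
Apply $\Hom_A(-,Y)$ to \eqref{e.ar}. The right hand side above is then seen to be the dimension of $\Hom_A(P(z,i),Y)$ modulo the maps that are not split monomorphisms. This dimension is $m_{z,i}(Y)$.

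(2) The number $\rho(P(z,1))$ is the nullity over $\KK(x)$ of a matrix depending regularly on $z$. So it has a constant value $c$ outside a finite set, which we remove. For $y\neq z$, the functor $\Hom_A(P(y,1),-)$ is exact on the sequences \eqref{e.ar}. By induction, $[P(y,1),P(z,i)]=i\,[P(y,1),P(z,1)]$. Taking $y$ general gives $\rho(P(z,i))=ic$. The last formula follows from (1) by decomposing $P_f$ and $P_g$.
\end{proof}

\subsection*{Merging the parameters}

Suppose that modules $X_b$ and $Y_b$ are given by matrices depending regularly on a point $b$ of a variety. Then $[X_b,Y_b]$ is upper semicontinuous, and if it is constant, the spaces $\Hom_A(X_b,Y_b)$ form a vector bundle. Such bundles are a main tool in \cite{Bo2}.

Injectivity is an open condition in such a bundle, so it passes from special parameters to general ones. The next proposition goes in the opposite direction.

\begin{proposition}\label{p.merge}
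Let $P$ be a homogeneous family, and let $M$ be a module with no direct summand of the form $P(z,i)$, $i\geq1$. If $P_g$ embeds in $M$ for some $g$ of degree $j\geq1$, then $P(z,j)$ embeds in $M$ for all but finitely many $z$.
\end{proposition}
\begin{proof}
Let $U\subseteq\KK$ be the set of parameters, and $B=U^j$. For $b=(z_1,\dots,z_j)\in B$ and $i\leq j$, put
$$X^i_b=P_{(x-z_1)\cdots(x-z_i)},\qquad X_b=X^j_b.$$
An $R$-basis of $P$, multiplied by $1,x,\dots,x^{i-1}$, gives a basis of $X^i_b$ in which the action of $A$ depends regularly on $b$. By Lemma \ref{l.hom}(1),
\begin{equation}\label{e.toM}
[X^i_b,M]=i\rho(M)\quad\text{for all } b\in B.
\end{equation}
Hence the spaces $\Hom_A(X_b,M)$ form a vector bundle $\cE\to B$. Its total space is irreducible. The injective maps form an open subset, which is non-empty by hypothesis and therefore dense. This remains true after shrinking $U$, so we may assume that Lemma \ref{l.hom}(2) holds. Thus
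\begin{equation}\label{e.inside}
[X_b,X^i_b]=cij+i\quad\text{for all } b\in B.
\end{equation}

Fix $z\in U$, put $o=(z,\dots,z)$, and suppose that no map from $X_o=P(z,j)$ to $M$ is injective. We will deform the factorizations of these maps through their images, and conclude that the non-injective maps are dense in $\cE$.

The image of a map $X_o\to M$ has dimension less than $\dim X_o$. It is isomorphic to
$$P(z,i_1)\oplus\dots\oplus P(z,i_s)\oplus Y',$$
where $s\geq0$, all $i_\nu<j$, and $Y'$ has no summand $P(z,i)$ with this parameter $z$. By Lemma \ref{l.hom}(1), $[X_o,Y']=j\rho(Y')$. Only finitely many lists
$$\bigl(i_1,\dots,i_s;\ \dim Y',\ \rho(Y'),\ [Y',M]\bigr)$$
occur. For each of them, consider the module structures $Y'$ on a fixed vector space that have the last three invariants and satisfy $[X_o,Y']=j\rho(Y')$. They form a constructible set, which we write as a finite union of irreducible locally closed subsets $V$.

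Take one list and one such $V$. Write $Y'_v$ for the module given by $v\in V$, and $e$ for the common value of $\rho(Y'_v)$. For $(b,v)\in B\times V$, put
$$Y_{b,v}=X^{i_1}_b\oplus\dots\oplus X^{i_s}_b\oplus Y'_v.$$
Then $\dim Y_{b,v}<\dim X_b$, and $[Y_{b,v},M]$ is constant by \eqref{e.toM}. By Lemma \ref{l.hom}(1), we have $[X_b,Y'_v]\geq je$ everywhere. Equality holds for $b=o$, and so on an open set $W\subseteq B\times V$ containing $\{o\}\times V$. By \eqref{e.inside}, $[X_b,Y_{b,v}]$ is constant on $W$.

Consequently, the pairs of homomorphisms $X_b\to Y_{b,v}\to M$ form a vector bundle $\cF\to W$. Composition defines a morphism over $B$,
$$\kappa:\cF\to\cE,$$
whose image consists of non-injective maps. Let $\cF_o$ and $\cE_o$ be the fibres over $o\in B$. The varieties $\cF$, $\cF_o$, $\cE$, $\cE_o$ are irreducible, and
$$\dim\cF-\dim\cF_o=j=\dim\cE-\dim\cE_o.$$

Every map $X_o\to M$ factors through its image. So, as the list and $V$ vary, the finitely many sets $\kappa(\cF_o)$ cover $\cE_o$. For one choice, $\cF_o\to\cE_o$ is therefore dominant. Its general fibre is non-empty of dimension
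$$\dim\cF_o-\dim\cE_o=\dim\cF-\dim\cE,$$
and it is also a fibre of $\kappa$. But every non-empty fibre of $\kappa$ has dimension at least $\dim\cF-\dim\overline{\kappa(\cF)}$. Hence $\kappa$ is dominant. Its image must then meet the open set of injective maps, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tame}]
By Morita equivalence we may assume that $A$ is basic, so that length equals dimension. By induction, it is enough to find an indecomposable reduction of each non-simple indecomposable $M$.

Take the families of Theorem \ref{t.cb} for $d=\dim M$. Removing at most one parameter from each, we may assume that $M$ is not of the form $P(z,i)$. This adds only finitely many exceptions in dimension at most $d$. By Proposition \ref{p.closed}, either we are done, or $M$ has a reduction isomorphic to some $P_g$.

If $P_g$ is a submodule, Proposition \ref{p.merge} shows that some $P(z,\deg g)$ embeds in $M$. This module is indecomposable and has dimension $\dim P_g=d-1$, so it is the required reduction. If $P_g$ is a quotient, apply the same argument to $P^*$ and $\Hom_\KK(M,\KK)$, and dualize.
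\end{proof}

For wild algebras the merging step can fail.

\begin{example}\label{e.wild}
Let $\KK$ have characteristic $2$, and take the quiver with arrows $\alpha,\beta:0\to1$ and $\gamma:0\to2$. Let $M$ have the spaces $\KK^3,\KK^2,\KK^2$ at the vertices $0,1,2$, with $\alpha,\beta,\gamma$ sending $(u_0,u_1,u_2)$ to
$$(u_0,u_1),\qquad(u_1,u_2),\qquad(u_0,u_2),$$
respectively. It is indecomposable, since its Kronecker part is indecomposable and $\gamma$ is onto. Let $P$ be the family with $\KK[x]$ at each vertex and $(\alpha,\beta,\gamma)=(1,x,1)$. The vector $(1,z,z^2)$ generates a copy of $P(z,1)$ in $M$. For $z\neq y$ we have $z^2\neq y^2$, so $P(z,1)\oplus P(y,1)$ embeds as a maximal submodule.

However, all maximal submodules of $M$ decompose. Each is given by a plane $c_0u_0+c_1u_1+c_2u_2=0$ at the vertex $0$. If $c_1\neq0$, the plane is spanned by two vectors of the form $(s^2,st,t^2)$, and these generate complementary summands. If $c_1=0$, the plane contains $\ker\gamma$, and the simple module at the vertex $2$ splits off. So no indecomposable $P(z,2)$ embeds in $M$.

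This $M$ is not a counterexample to the conjecture: dividing out the space at the vertex $2$, one line at a time, leads through indecomposables to a Kronecker module.
\end{example}

\subsection*{Questions}

The results above do not give the full conjecture. We leave two questions open.

\medskip
\noindent{\bf Question 1.} Does Theorem \ref{t.tame} hold for wild algebras in every characteristic? By Example \ref{e.wild}, a proof along the present lines would have to use submodules and quotients together in the merging step.

\medskip
\noindent{\bf Question 2.} Does Theorem \ref{t.finite} hold for all $q>2$, whatever the width? By Ringel's example, this would be best possible.

\begin{thebibliography}{BDZZ}
\bibitem[Ax]{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.
\bibitem[BDZZ]{BDZZ} R. Bautista, Yu. Drozd, X. Zeng, Y. Zhang, \emph{On Hom-spaces of tame algebras}, Cent. Eur. J. Math. 5 (2007), 215--263.
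\bibitem[Bo1]{Bo1} K. Bongartz, \emph{Indecomposables over representation-finite algebras are extensions of an indecomposable and a simple}, Math. Z. 187 (1984), 75--80.
\bibitem[Bo2]{Bo2} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.
\bibitem[Bo3]{Bo3} K. Bongartz, \emph{Indecomposables live in all smaller lengths}, arXiv:0904.4609.
\bibitem[Bo4]{Bo4} K. Bongartz, \emph{On minimal representation-infinite algebras}, arXiv:1705.10858.
\bibitem[Ca]{Ca} V. Camillo, \emph{Distributive modules}, J. Algebra 36 (1975), 16--25.
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Tame algebras and generic modules}, Proc. London Math. Soc. (3) 63 (1991), 241--265.
\bibitem[IK]{IK} M. C. Iovanov, G. D. Koffi, \emph{Incidence algebras and thin representation theory}, arXiv:1702.03356.
\bibitem[Rd]{Rd} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994), 526--546.
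\bibitem[Ri1]{Ri1} C. M. Ringel, \emph{Lie algebras arising in representation theory}, in: Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Ser. 168, 1992, 284--291.
\bibitem[Ri2]{Ri2} C. M. Ringel, \emph{Indecomposables live in all smaller lengths}, arXiv:0912.5002.
\end{thebibliography}

\end{document}
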